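\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\La}{\Lambda}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\bL}{\mathbf L}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\bigl\lVert #1\bigr\rVert}

\begin{document}

\title[Quasi-locality for the random XXZ chain]
{A short proof of quasi-locality for the random XXZ spin chain}
\author{Claude}
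\date{Autonomous unpublished manuscript}

\begin{abstract}
Elgart and Klein proved that the resolvent of the random XXZ spin chain is quasi-local in any fixed energy interval when the disorder or the anisotropy is large. We give a short, self-contained proof of their theorem, in the same parameter region. Configurations of large diameter are handled by induction on the energy. The others obey a quadratic recursion in the length scale, of the kind used by Aizenman and Warzel for a fixed number of particles. The recursion absorbs polynomial losses, so operator norms and union bounds suffice throughout.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of many-body localization asks whether Anderson localization survives when arbitrarily many particles interact. Its standard test case is the spin-$\frac12$ XXZ chain in a random field, in which the down spins play the role of particles. In the Ising phase, a bound on the energy limits the number of clusters of particles but not the number of particles. The localization theorems for a fixed particle number \cite{CS,AW} therefore do not apply, even at the bottom of the spectrum.

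Beaud and Warzel \cite{BW} and Elgart, Klein and Stolz \cite{EKS} proved localization in the droplet spectrum, where the energy suffices for one cluster only. Elgart and Klein \cite{EK} then reached every fixed energy interval. Informally, their theorem says the following. Let $\lambda$ be the disorder strength and $\Delta$ the anisotropy. If $\lambda\Delta^2$ is large, the resolvent in a finite volume $\La$ is unlikely to carry a particle deep into an empty region:
\begin{equation}\label{informal}
\E\norm{\cN_aR_E^\La P_+^{[a]_r}}^s\le C\abs{\La}^p\e^{-cr}.
\end{equation}
Here $\cN_a$ projects onto the states with a particle at $a$, and $P_+^{[a]_r}$ onto those with no particle within distance $r$ of $a$. This estimate underlies their later results on slow propagation of information and on the infinite chain \cite{EK24,EK25,EK26}. We know of no proof of it other than the one in \cite{EK}.

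That proof implements the fractional moment method \cite{AM} through a linear iteration, whose coefficients must not grow with the volume. To arrange this, it estimates Hilbert--Schmidt norms in each particle number sector, divides the configurations into three classes, and designs a decoupling for each class.

The proof given here uses a quadratic iteration, which can afford to lose a power of the volume at every step. We increase the energy by a fixed amount at a time, and each increase takes two steps.
\begin{enumerate}
\item \emph{Wide configurations.} A wide configuration of low energy has few clusters and, with high probability, few particles. So it has a long gap. Deleting one site in the gap splits the chain into two independent systems. Each holds some of the energy, so the induction hypothesis applies to the other.
\item \emph{Narrow configurations.} A narrow configuration that travels a distance $2L$ must cross two disjoint boxes. Up to an error controlled by the first step, this gives
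\[
\beta(2L+2)\le C(L+2)^p\bigl((\lambda\Delta^2)^{-1/3}\beta(L)^2+\e^{-cL}\bigr)
\]
for a single sequence of numbers $\beta(L)$. Exponential decay follows when $\lambda\Delta^2$ is large.
\end{enumerate}
There are no particle number sectors, no Hilbert--Schmidt norms and no intermediate class of configurations. One decoupling inequality serves for the whole proof, and no result from the localization literature is assumed. All $\Delta>1$ are treated together, whereas \cite{EK} gives the details for $\Delta>5$ and indicates the changes for smaller values.

Most of the individual ideas have earlier sources. The Hausdorff distance, the division of configurations by diameter, and the quadratic recursion come from Aizenman and Warzel \cite[Sections 5 and 6]{AW}, who use induction on the particle number and build on the two-sided decoupling of \cite{ASFH}. From \cite{EK} we take the induction on the energy, the polynomial count of low eigenvalues, the penalization of configurations with few clusters, and the large deviation bound for configurations with many particles. Combes--Thomas estimates \cite{CT} that are uniform in the particle number appear in \cite{BW,EKS}. Our contribution is to make the scheme of \cite{AW} work uniformly in the particle number by means of one operator norm estimate, Lemma~\ref{lem:wide}. Two devices keep its proof short. We penalize a \emph{random} set of configurations, and we obtain the a-priori bound by counting negative eigenvalues, in place of the weak $L^1$ estimate of \cite{AENSS}.

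Section~\ref{sec:model} describes the model and states the theorem. Section~\ref{sec:key} contains four preparatory lemmas, and Section~\ref{sec:proof} completes the proof.

The letters $C,p,c$ stand for positive constants that may differ between occurrences. They may depend on $\Delta_0$, $\lambda_0$, the single site distribution $\mu$, the energy index ($k$ or $n$) and the moment exponent. They never depend on $\Delta$, $\lambda$, $E$, or any set or length scale.

\section{Model description and main result}\label{sec:model}

\subsection{Model description}
Let $\La\subset\Z$ be finite, not necessarily an interval. On $\bigotimes_{i\in\La}\mathbb C^2$, let $\sigma_i^\pm$ be the spin raising and lowering operators at $i$, and let $\cN_i=\frac12(1-\sigma_i^z)$. The random XXZ Hamiltonian is
\[
H^\La=-\frac1{2\Delta}\sum_{\{i,i+1\}\subset\La}\bigl(\sigma_i^+\sigma_{i+1}^-+\sigma_i^-\sigma_{i+1}^+\bigr)
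+\sum_{i\in\La}\cN_i-\sum_{\{i,i+1\}\subset\La}\cN_i\cN_{i+1}+\lambda\sum_{i\in\La}\omega_i\cN_i ,
\]
where $\Delta>1$ and $\lambda>0$. The $\omega_i$ are independent, with a common distribution $\mu$ that has a bounded density and is supported in $[0,1]$. We write $\E_S$ for the expectation over $(\omega_i)_{i\in S}$ alone. For $S\subset\Z$ we put
\[
P_+^S=\prod_{i\in S\cap\La}(1-\cN_i),\qquad P_-^S=1-P_+^S,
\]
and we agree that $\cN_i=0$ if $i\notin\La$.

For $x\subset\La$, let $\phi_x$ be the basis vector whose down spins occupy exactly the sites of $x$. The vacuum $\phi_\emptyset$ is annihilated by $H^\La$ and by every $P_-^S$, so it does not contribute to the norms we estimate. We discard it and work on $\ell^2(\cP(\La))$, where $\cP(\La)$ is the set of \emph{nonempty} subsets of $\La$, called configurations. On this space
\begin{equation}\label{Hconf}
(H^\La\psi)(x)=-\frac1{2\Delta}\sum_{x'\sim x}\psi(x')+\bigl(W(x)+\lambda\omega(x)\bigr)\psi(x).
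\end{equation}
Here $\omega(x)=\sum_{i\in x}\omega_i$, and $W(x)\ge1$ is the number of clusters (maximal intervals) of $x$. The relation $x'\sim x$ means that $x'$ arises from $x$ when one particle moves to an adjacent vacant site of $\La$. Only the ends of a cluster can move, so $x$ has at most $2W(x)$ neighbors.

For real $E$, the determinant of $H^\La-E$ is a polynomial in $\omega$ that is positive when all $\omega_i$ are large. Hence $R_E^\La=(H^\La-E)^{-1}$ exists for Lebesgue almost every $\omega$, and so almost surely.

\subsection{Main result}
Let $\dist_\La$ be the graph distance in $\La$, which is infinite between different components. For integers $k\ge0$ let $I_{\le k}=\bigl(-\infty,(k+\frac34)(1-\frac1\Delta)\bigr)$.

\begin{theorem}[Quasi-locality for resolvents]\label{thm:main}
Let $\Delta_0>1$, $\lambda_0>0$, $s\in(0,1)$, and let $k\ge0$ be an integer. There are constants $D_k,F_k,\xi_k,\theta_k>0$, depending only on $k,\Delta_0,\lambda_0,\mu,s$, with the following property. If $\Delta\ge\Delta_0$, $\lambda\ge\lambda_0$ and $\lambda\Delta^2\ge D_k$, then
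\begin{equation}\label{main}
\E\norm{P_-^AR_E^\La P_+^B}^s\le F_k\abs{\La}^{\xi_k}\e^{-\theta_k\dist_\La(A,\La\setminus B)}
\end{equation}
for every $E\in I_{\le k}$ and all finite sets $A\subset B\subset\La\subset\Z$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.4]{EK}, which is stated for $s<\frac13$ and connected $A$. The removal of these two restrictions is routine.
\end{remark}

\section{Key ingredients for the proof}\label{sec:key}

From here on $\Delta\ge\Delta_0$, $\lambda\ge\lambda_0$, and $n\ge0$ is an integer.

\subsection{Some definitions}
Fix $\alpha>0$ with $\cosh\alpha<\Delta_0$, and set
\[
\delta=1-\frac{\cosh\alpha}{\Delta_0}>0,\qquad J_n=(-\infty,\,n\delta-1],\qquad U(x)=\delta W(x)+\lambda_0\,\omega(x).
\]
We need a deterministic and a random family of configurations:
\[
\cF_n=\{x\in\cP(\La):W(x)\le n\},\qquad \cS_n=\{x\in\cP(\La):U(x)<n\delta\}\subset\cF_n.
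\]
A member of $\cF_n$ is a union of $n$ intervals, repetitions allowed, with endpoints in $\La$. Hence
\begin{equation}\label{count}
\abs{\cF_n}\le\abs{\La}^{2n}.
\end{equation}
By Markov's inequality, each configuration $y$ satisfies
\begin{equation}\label{LD}
\mathbb P\{y\in\cS_n\}\le\e^{n\delta}\bigl(\E\,\e^{-\lambda_0\omega_0}\bigr)^{\abs y}\le C\e^{-c\abs y}.
\end{equation}

Distances without a subscript are measured in $\Z$. We write $[a]_r=\{i\in\Z:\abs{i-a}\le r\}$ and $\diam x=\max x-\min x$. The Hausdorff metric on configurations is
\[
d(x,y)=\max\Bigl\{\max_{a\in x}\dist(a,y),\ \max_{a\in y}\dist(a,x)\Bigr\}.
\]
Neighbors satisfy $d(x,x')\le1$, and $\abs{\diam x-\diam y}\le2d(x,y)$ for all $x,y$. For $X,Y\subset\cP(\La)$, let $d(X,Y)$ be the least distance between a member of $X$ and a member of $Y$, and let $\chi_X$ be the orthogonal projection onto $\ell^2(X)$. We use two union bounds without comment:
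\[
\norm{\chi_XT}\le\sum_j\norm{\chi_{X_j}T}\ \text{ if }X\subset\bigcup_jX_j,
\qquad
\Bigl(\sum_ja_j\Bigr)^t\le\sum_ja_j^t\ \text{ if }a_j\ge0,\ 0<t\le1.
\]

The statement to be proved by induction is \eqref{informal} with $s=\frac13$.

\begin{definition}
Property $\bL_n$ holds if there are constants $\kappa_n,C,p,c>0$ such that, whenever $\lambda\Delta^2\ge\kappa_n$,
\begin{equation}\label{Ln}
\E\norm{\cN_aR_E^\La P_+^{[a]_r}}^{1/3}\le C\abs{\La}^p\e^{-cr}
\end{equation}
for all finite $\La\subset\Z$, $a\in\La$, $r\ge0$ and $E\in J_n$.
\end{definition}

\subsection{A deterministic decay estimate}

\begin{lemma}\label{lem:CT}
The following hold for all nonnegative values of the $\omega_i$.
\begin{enumerate}
\item[(i)] $H^\La\ge\delta$, and $H^\La$ has at most $\abs\La^{2n}$ eigenvalues below $n\delta$, counting multiplicity.
\item[(ii)] For $E\in J_n$ the operator $\widehat R=(H^\La+n\delta\chi_{\cS_n}-E)^{-1}$ exists, and
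\[
\norm{\chi_X\widehat R\chi_Y}\le\e^{-\alpha d(X,Y)}\qquad\text{for all }X,Y\subset\cP(\La).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a real function on $\cP(\La)$ with $\abs{f(x)-f(x')}\le1$ for $x\sim x'$. The off-diagonal entries of the self-adjoint part of $\e^{\alpha f}H^\La\e^{-\alpha f}$ are $-\frac1{2\Delta}\cosh\bigl(\alpha(f(x)-f(x'))\bigr)$ for $x\sim x'$. Since $x$ has at most $2W(x)$ neighbors,
\[
\sum_x\sum_{x'\sim x}\abs{\psi(x)}\abs{\psi(x')}\le\sum_x2W(x)\abs{\psi(x)}^2 .
\]
Therefore
\begin{equation}\label{agmon}
\operatorname{Re}\bigl(\e^{\alpha f}H^\La\e^{-\alpha f}\bigr)\ge\Bigl(1-\frac{\cosh\alpha}{\Delta}\Bigr)W+\lambda\omega(\cdot)\ge U.
\end{equation}
For $f=0$ this reads $H^\La\ge U\ge\delta$, and (i) follows from the min-max principle and \eqref{count}.

For (ii) we may assume $Y\ne\emptyset$, and we take $f=d(\cdot,Y)$. Since $U+n\delta\chi_{\cS_n}-E\ge1$, it follows from \eqref{agmon} that $\widehat R$ exists and $\norm{\e^{\alpha f}\widehat R\e^{-\alpha f}}\le1$. It remains to note that $f=0$ on $Y$ and $f\ge d(X,Y)$ on $X$.
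\end{proof}

Since $\cS_0$ is empty, part (ii) gives the deterministic bound
\begin{equation}\label{base}
\norm{\cN_aR_E^\La P_+^{[a]_r}}\le\e^{-\alpha r}\qquad\text{for }E\in J_0 .
\end{equation}
In particular $\bL_0$ holds.

\subsection{An a-priori estimate}

\begin{lemma}\label{lem:apriori}
Let $E\in J_n$, $t\in(0,1)$ and $i,j\in\La$, possibly equal. Then, almost surely,
\begin{equation}\label{apriori}
\E_{\{i,j\}}\norm{\cN_iR_E^\La\cN_j}^t\le C\lambda^{-t}\abs\La^{2n}.
\end{equation}
Consequently,
\begin{equation}\label{wegner}
\E\norm{R_E^\La}^t\le C\abs\La^{2n+2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $N=\cN_i+\cN_j$ if $i\ne j$, and $N=\cN_i$ if $i=j$. Then $\norm{\cN_iR_E^\La\cN_j}\le\norm{N^{1/2}R_E^\La N^{1/2}}$. The density of $\mu$ is bounded, so we may integrate with respect to Lebesgue measure. If $i\ne j$, we cover the unit square by the points $(\omega_i,\omega_j)=(u+w,u)$ and $(u,u+w)$ with $u,w\in[0,1]$, and we fix $w$. If $i=j$, we put $\omega_i=u$. In each case $H^\La-E=M+\lambda uN$, where $M$ does not depend on $u$. By Lemma~\ref{lem:CT}(i), $M$ has at most $\abs\La^{2n}$ negative eigenvalues. It suffices to show that
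\begin{equation}\label{line}
\int_0^1\norm{N^{1/2}(M+\lambda uN)^{-1}N^{1/2}}^t\,du\le\frac{2}{1-t}\,\lambda^{-t}\bigl(1+\abs\La^{2n}\bigr)
\end{equation}
whenever the inverse exists for almost every $u$.

We may assume that $M$ is invertible; otherwise replace it by $M+\eta$, let $\eta\downarrow0$, and use Fatou's lemma. Put $K=N^{1/2}M^{-1}N^{1/2}$. By the resolvent identity,
\[
N^{1/2}(M+\lambda uN)^{-1}N^{1/2}=K(1+\lambda uK)^{-1}.
\]
If $K$ is negative definite on a subspace, then $N^{1/2}$ maps that subspace injectively onto one on which $M^{-1}$ is negative definite. So $K$ has at most $\abs\La^{2n}$ negative eigenvalues. An eigenvalue $b\ge0$ of $K$ satisfies $b/(1+\lambda ub)\le1/(\lambda u)$. Hence the integrand in \eqref{line} is at most
\[
(\lambda u)^{-t}+\sum_{b\in\sigma(K),\ b<0}\abs{\lambda u+b^{-1}}^{-t}.
\]
Each term has integral at most $\frac2{1-t}\lambda^{-t}$ over $[0,1]$, which proves \eqref{line}.

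Every configuration contains a site, so $\norm{R_E^\La}\le\sum_{i,j}\norm{\cN_iR_E^\La\cN_j}$. This gives \eqref{wegner}.
\end{proof}

\subsection{Decoupling of resolvents}
For $\Theta\subset\La$ we regard $\ell^2(\cP(\Theta))$ as a subspace of $\ell^2(\cP(\La))$ and extend $R_E^\Theta$ by zero. This operator depends only on $(\omega_i)_{i\in\Theta}$, and $\cN_vR_E^\Theta=0$ for $v\notin\Theta$.

\begin{lemma}\label{lem:dec}
For $\Theta\subset\La$, $Y\subset\cP(\Theta)$ and any operator $T$,
\begin{equation}\label{dec}
\norm{TR_E^\La\chi_Y}\le\norm{TR_E^\Theta\chi_Y}+\frac1{2\Delta}\sum_{(u,v)}\norm{TR_E^\La\cN_v}\,\norm{\cN_uR_E^\Theta\chi_Y},
\end{equation}
where the sum runs over $u\in\Theta$ and $v\in\La\setminus\Theta$ with $\abs{u-v}=1$.
\end{lemma}

\begin{proof}
Let $\Gamma=\frac1{2\Delta}\sum_{(u,v)}\sigma_v^-\sigma_u^+$, the part of the hopping that moves a particle out of $\Theta$. By \eqref{Hconf}, $H^\La\psi=H^\Theta\psi-\Gamma\psi$ for $\psi\in\ell^2(\cP(\Theta))$. Hence
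\[
R_E^\La\chi_Y=R_E^\Theta\chi_Y+R_E^\La\Gamma R_E^\Theta\chi_Y .
\]
Each $\sigma_v^-\sigma_u^+=\cN_v\sigma_v^-\sigma_u^+\cN_u$ has norm at most one, and \eqref{dec} follows.
\end{proof}

\subsection{Reduction to lower energies}

\begin{lemma}\label{lem:lower}
Let $n\ge1$, assume $\bL_{n-1}$, and let $\lambda\Delta^2\ge\kappa_{n-1}$. Let $\Theta\subset\Z$ be finite and $y\in\cP(\Theta)$, and suppose that some integer $v\notin\Theta$ lies between $\min y$ and $\max y$. For $\rho\ge0$ put $Z=\{x\in\cP(\Theta):d(x,y)>\rho\}$. Then
\[
\E\norm{\chi_ZR_E^\Theta\phi_y}^{1/3}\le C\abs\Theta^p\e^{-c\rho}\qquad\text{for all }E\in J_n.
\]
\end{lemma}

\begin{proof}
Let $\Theta_1$ and $\Theta_2$ be the parts of $\Theta$ on the two sides of $v$. The configurations that meet both parts span the subspace $\ell^2(\cP(\Theta_1))\otimes\ell^2(\cP(\Theta_2))$. It contains $\phi_y$ and is invariant under $H^\Theta$, which acts on it as $H^{\Theta_1}\otimes1+1\otimes H^{\Theta_2}$. Let $\widetilde R$ be the restriction of $R_E^\Theta$ to this subspace.

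A configuration in $Z$ either contains a site $a$ with $[a]_\rho\cap y=\emptyset$, or misses $[a]_\rho$ for some $a\in y$. In the first case $\phi_y=P_+^{[a]_\rho}\phi_y$, and in the second $\phi_y=\cN_a\phi_y$. Since $\widetilde R$ is self-adjoint,
\[
\norm{\chi_ZR_E^\Theta\phi_y}
\le\sum_{a:\,[a]_\rho\cap y=\emptyset}\norm{\cN_a\widetilde R\phi_y}+\sum_{a\in y}\norm{P_+^{[a]_\rho}\widetilde R\phi_y}
\le\sum_{a\in\Theta}\norm{\cN_a\widetilde RP_+^{[a]_\rho}}.
\]
By symmetry it is enough to treat $a\in\Theta_1$. We use $P_+^{[a]_\rho}\le P_+^{[a]_\rho\cap\Theta_1}$ and diagonalize $H^{\Theta_2}$. If an eigenvalue $\nu$ of $H^{\Theta_2}$ is at least $n\delta$, then $E-\nu\in J_0$ and \eqref{base} applies. Thus
\[
\norm{\cN_a\widetilde RP_+^{[a]_\rho}}
\le\max_{\nu\in\sigma(H^{\Theta_2})}\norm{\cN_aR_{E-\nu}^{\Theta_1}P_+^{[a]_\rho}}
\le\e^{-\alpha\rho}+\sum_{\nu\in\sigma(H^{\Theta_2}),\ \nu<n\delta}\norm{\cN_aR_{E-\nu}^{\Theta_1}P_+^{[a]_\rho}}.
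\]
By Lemma~\ref{lem:CT}(i), the sum has at most $\abs\Theta^{2n}$ terms, and each $\nu\ge\delta$, so that $E-\nu\in J_{n-1}$. The numbers $\nu$ depend only on $(\omega_i)_{i\in\Theta_2}$. Conditioning on these variables and applying $\bL_{n-1}$ in $\Theta_1$ to each term proves the lemma.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We know that $\bL_0$ holds. Fix $n\ge1$, and assume $\bL_{n-1}$ and $\lambda\Delta^2\ge\kappa_{n-1}$. The passage to $\bL_n$ rests on two lemmas. We state them, deduce the theorem, and then prove them.

\begin{lemma}[Wide configurations]\label{lem:wide}
Let $r\ge0$, and let $X,Y\subset\cP(\La)$ be nonrandom sets with $d(X,Y)\ge r$. Suppose that one of the two sets consists of configurations of diameter at least $r$. Then
\[
\E\norm{\chi_XR_E^\La\chi_Y}^{1/3}\le C\abs\La^p\e^{-cr}\qquad\text{for all }E\in J_n.
\]
\end{lemma}

For $b\in\Z$ and an integer $L\ge0$, the narrow configurations at $b$ are
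\[
\cC_L(b)=\{y\in\cP(\La):b\in y,\ \diam y\le L/2\}.
\]
We measure their escape from a box by
\[
\beta(L)=\sup_{E\in J_n}\ \max_{\La\subset[0]_L}\ \E\norm{\cN_LR_E^\La\chi_{\cC_L(0)}}^{1/3}.
\]
The law of $\omega$ is invariant under translations and reflections, so
\begin{equation}\label{invariance}
\E\norm{\cN_{b\pm L}R_E^\Theta\chi_{\cC_L(b)}}^{1/3}\le\beta(L)\qquad\text{for }\Theta\subset[b]_L\text{ and }E\in J_n.
\end{equation}

\begin{lemma}[Narrow configurations]\label{lem:narrow}
Let $L_j=2^{j+1}-2$. There is a constant $\kappa_n\ge\kappa_{n-1}$ such that, if $\lambda\Delta^2\ge\kappa_n$, then $\beta(L_j)\le C\e^{-cL_j}$ for all $j\ge0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first complete the induction. Let $\lambda\Delta^2\ge\kappa_n$, $E\in J_n$, $a\in\La$ and $r\ge0$. Choose $L=L_j$ with $L\le r<2L+2$. Let $Y$ be the set of configurations that miss $[a]_r$ and have diameter greater than $L/2$. Every other configuration that misses $[a]_r$ belongs to $\cC_L(b)$ for some $b\in\La\setminus[a]_r$. Hence
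\[
\norm{\cN_aR_E^\La P_+^{[a]_r}}\le\norm{\cN_aR_E^\La\chi_Y}+\sum_{b\in\La\setminus[a]_r}\norm{\cN_aR_E^\La\chi_{\cC_L(b)}}.
\]
Lemma~\ref{lem:wide}, with $X=\{x:a\in x\}$ and $L/2$ in place of $r$, applies to the first term. For a term of the sum put $\Theta=\La\cap[b]_L$. Since $a\notin\Theta$, \eqref{dec} gives
\[
\norm{\cN_aR_E^\La\chi_{\cC_L(b)}}\le\sum_\pm\norm{\cN_aR_E^\La\cN_{b\pm(L+1)}}\,\norm{\cN_{b\pm L}R_E^\Theta\chi_{\cC_L(b)}}.
\]
The last factor does not depend on $\omega_a$ or $\omega_{b\pm(L+1)}$. We average over these variables by \eqref{apriori} and then use \eqref{invariance}. Altogether,
\[
\E\norm{\cN_aR_E^\La P_+^{[a]_r}}^{1/3}\le C\abs\La^p\bigl(\e^{-cL}+\beta(L)\bigr).
\]
Since $L>r/2-1$, Lemma~\ref{lem:narrow} yields $\bL_n$. Thus $\bL_n$ holds for every $n$.

Given $k$, choose $n$ with $n\delta\ge k+2$, so that $I_{\le k}\subset J_n$, and put $D_k=\kappa_n$. Let $m$ be any positive integer with $m\le\dist_\La(A,\La\setminus B)$. Translate the components of $\La$, together with their parts of $A$ and $B$, until distinct components are more than $m$ apart. This merely relabels the sites, so it changes neither side of \eqref{main}. Now $[a]_{m-1}\cap\La\subset B$ for every $a\in A$, and $\bL_n$ gives
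\[
\E\norm{P_-^AR_E^\La P_+^B}^{1/3}\le\sum_{a\in A}\E\norm{\cN_aR_E^\La P_+^{[a]_{m-1}}}^{1/3}\le C\abs\La^p\e^{-cm}.
\]
Taking $m=\dist_\La(A,\La\setminus B)$, or letting $m\to\infty$ if this distance is infinite, proves \eqref{main} for $s=\frac13$. For $s<\frac13$ use Jensen's inequality. For $s>\frac13$ use H\"older's inequality to interpolate between the exponent $\frac13$ and the bound \eqref{wegner} with $t=\frac{1+s}2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wide}]
Write $R=R_E^\La$. After taking adjoints if necessary, we may assume that $\diam y\ge r$ for all $y\in Y$. By \eqref{wegner} we may also assume $r\ge8n$. With $\widehat R$ as in Lemma~\ref{lem:CT}, we have $R=\widehat R+n\delta R\chi_{\cS_n}\widehat R$, and so
\[
\norm{\chi_XR\chi_Y}\le\e^{-\alpha r}+n\delta\sum_{y\in\cF_n}\tau_y,
\qquad
\tau_y=\mathbf 1_{\{y\in\cS_n\}}\,\norm{\chi_XR\phi_y}\,\e^{-\alpha d(y,Y)}.
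\]
For each $y\in\cF_n$ we will find a random variable $\zeta\ge0$ such that
\begin{equation}\label{zeta}
\tau_y\le\bigl(1+\norm R\bigr)\zeta^{1/2}\qquad\text{and}\qquad\E\,\zeta^{1/3}\le C\abs\La^p\e^{-cr}.
\end{equation}
The lemma then follows from \eqref{count}, \eqref{wegner} and the Cauchy--Schwarz inequality
\[
\E\,\tau_y^{1/3}\le\Bigl(\E\bigl(1+\norm R\bigr)^{2/3}\Bigr)^{1/2}\bigl(\E\,\zeta^{1/3}\bigr)^{1/2}.
\]

If $d(y,Y)\ge r/4$, take $\zeta=\e^{-\alpha r/2}$. If $\abs y\ge r/4$, take $\zeta=\mathbf 1_{\{y\in\cS_n\}}$ and use \eqref{LD}.

In the remaining case $d(y,Y)<r/4$ and $\abs y<r/4$. The first inequality implies $d(X,y)>3r/4$ and $\diam y>r/2$. Hence more than $r/4$ integers between $\min y$ and $\max y$ lie outside $y$. They form fewer than $n$ gaps, so a middle site $v$ of the longest gap satisfies $\dist(v,y)>r/(8n)$. Put
\[
\Theta=\La\setminus\{v\},\qquad\rho=\frac r{8n}-1,\qquad\zeta=\norm{\chi_ZR_E^\Theta\phi_y},
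\]
with $Z$ as in Lemma~\ref{lem:lower}. That lemma gives the second half of \eqref{zeta}. A configuration in $\Theta$ belongs to $Z$ if it belongs to $X$ or contains one of the sites $v\pm1$. The sum in \eqref{dec} has at most two terms, with $u=v\pm1$, and therefore $\norm{\chi_XR\phi_y}\le\bigl(1+\norm R\bigr)\zeta$. We also have $\norm{\chi_XR\phi_y}\le\norm R$. Since $\min\{1,\zeta\}\le\zeta^{1/2}$, the first half of \eqref{zeta} holds as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:narrow}]
Let $L\ge0$ be an integer, and put $L'=2L+2$ and $\ell=L+2$. Take $\La\subset[0]_{L'}$, so that $\abs\La\le4\ell$. Let $E\in J_n$ and $R=R_E^\La$. To bound $\beta(L')$ we must estimate $\chi_XR\chi_Y$, where
\[
X=\{x\in\cP(\La):L'\in x\},\qquad Y=\cC_{L'}(0).
\]
Members of $Y$ lie in $[0]_{L+1}$, so $d(X,Y)\ge L+1$. Put $X'=\cC_L(L')\subset X$ and $Y'=\cC_L(0)\subset Y$. Then
\begin{equation}\label{three}
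\chi_XR\chi_Y=\chi_{X'}R\chi_{Y'}+\chi_{X\setminus X'}R\chi_{Y'}+\chi_XR\chi_{Y\setminus Y'}.
\end{equation}
Members of $X\setminus X'$ and of $Y\setminus Y'$ have diameter greater than $L/2$. So Lemma~\ref{lem:wide}, with $r=L/2$, applies to the last two terms.

For the first term consider the boxes
\[
\Theta=\La\cap[-L,L],\qquad\Theta'=\La\cap[L+2,L']=\La\cap[L']_L .
\]
We have $Y'\subset\cP(\Theta)$ and $X'\subset\cP(\Theta')$. Apply \eqref{dec} twice, first with $\Theta$ and $T=\chi_{X'}$, then with $\Theta'$ and $T=\cN_{\pm(L+1)}$. Both times the first term on the right vanishes, and we obtain
\begin{align*}
\norm{\chi_{X'}R\chi_{Y'}}&\le\frac1{2\Delta}\sum_\pm\norm{\cN_{\pm(L+1)}R\chi_{X'}}\,\norm{\cN_{\pm L}R_E^\Theta\chi_{Y'}}\\
&\le\frac1{4\Delta^2}\sum_\pm\norm{\cN_{\pm(L+1)}R\,\cN_{L+1}}\,\norm{\cN_{L+2}R_E^{\Theta'}\chi_{X'}}\,\norm{\cN_{\pm L}R_E^\Theta\chi_{Y'}}.
\end{align*}
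The last two factors are independent of each other, and neither depends on $\omega_{L+1}$ or $\omega_{-L-1}$. We average the first factor over these variables by \eqref{apriori}, and then apply \eqref{invariance} to the other two. Returning to \eqref{three}, we find
\begin{equation}\label{recursion}
\beta(2L+2)\le C_0\,\ell^{q}\bigl(\varepsilon\,\beta(L)^2+\e^{-\gamma\ell}\bigr),\qquad\varepsilon=(\lambda\Delta^2)^{-1/3},
\end{equation}
with constants $C_0,q,\gamma>0$ that do not depend on $L$, $\Delta$ or $\lambda$.

Let $\ell_j=L_j+2=2^{j+1}$ and $b_j=\ell_j^{\,q}\,\e^{\gamma\ell_j/4}\beta(L_j)$. Since $L_{j+1}=2L_j+2$, \eqref{recursion} gives
\[
b_{j+1}\le2^qC_0\bigl(\varepsilon b_j^2+\ell_j^{\,2q}\e^{-\gamma\ell_j/2}\bigr)\le C_1\bigl(\varepsilon b_j^2+1\bigr).
\]
By \eqref{wegner} we can choose $C_1$, independently of $\Delta$ and $\lambda$, so that also $b_0\le C_1$. Set $\kappa_n=\max\{\kappa_{n-1},(2C_1)^6\}$. If $\lambda\Delta^2\ge\kappa_n$, then $4C_1^2\varepsilon\le1$, and induction on $j$ gives $b_j\le2C_1$ for all $j$. Hence $\beta(L_j)\le2C_1\e^{-\gamma L_j/4}$.
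\end{proof}

\end{document}
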